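\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amsfonts,amsthm,amssymb}
\usepackage{enumerate}
\usepackage[margin=2.5cm]{geometry}
\usepackage{hyperref}

\title{Exceptional observers and the minimal gap of visible points in stationary point sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\vol}{\mathrm{vol}}
\newcommand{\e}{\epsilon}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\begin{document}
\maketitle

\begin{abstract}
\noindent The fine-scale statistics of directions in a lattice are the same for all observers except the rational ones. We show that a form of this rigidity holds in every stationary ergodic point process in $\R^d$, $d\geq2$, with finite local second moments. Almost surely, all observers outside a set of Hausdorff dimension zero see asymptotically the same statistics, and all but countably many of those who see a limit law see the same one. The statistics are asymptotically the same for \emph{all} observers, locally uniformly and in probability, if and only if they are Poisson. In the plane, the observers who see a limiting minimal gap larger than $m$ form a locally finite set of density $O(m^{-3})$, and the exponent is sharp.
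\end{abstract}

\section{Introduction}

Let $\cP\subset\R^2$ be locally finite and place an observer at $\xi\in\R^2$. The points $p\in\cP$ with $0<|p-\xi|<T$ determine $\widehat N_T(\xi)$ directions, one for each visible point. These directions cut the circle into arcs. The \textit{normalised gaps} are the lengths of the arcs multiplied by $\widehat N_T(\xi)/2\pi$, and we write $F_T(s;\xi)$ for the proportion of normalised gaps which are at least $s$. For $0<m\leq1$ put
\begin{equation}\label{eqnM}
\cM_m=\{\xi\in\R^2\mid F_T(m;\xi)\to1\text{ as }T\to\infty\}.
\end{equation}
This set contains every observer for whom the limiting gap distribution exists and has a minimal gap larger than $m$. We are interested in how the gap distribution, and all other local statistics of directions, depend on $\xi$.

For $\cP=\Z^2$ and $\xi=0$, Boca, Cobeli and Zaharescu \cite{BCZ} found the limiting distribution, whose minimal gap is $3/\pi^2$. Marklof and Str\"ombergsson \cite{MS10} treated all observers in $\Z^d$. The limit always exists and is the same for every $\xi\notin\Q^d$, while for rational $\xi$ it depends on the denominator. In \cite{MS14,MS15} they proved existence of the limit for regular cut-and-project sets, and showed that it is the same for all observers outside a Lebesgue null set \cite[Section 3]{MS15}. Hammarhjelm \cite{H} computed the minimal gap at the origin for the Ammann--Beenker point set and for certain Penrose vertex sets. He also showed that in these sets it vanishes for almost every observer.

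These results on the dependence on the observer come from Ratner's theorems, and so require the point set to be built from a lattice. Many sets of interest are not of this kind, for instance random tilings and the non-Pisot substitution tilings studied numerically by Baake, G\"otze, Huck and Jakobi \cite{BGHJ}. One might hope to replace Ratner's theorems by a classification of affinely invariant point processes, a problem raised by Marklof; see \cite{SSW,FM}.

We show that neither a lattice nor a classification is needed. Let $\cP\subset\R^d$ be any stationary ergodic point process with finite local second moments. In Theorem \ref{thmMain} we prove that, almost surely, any two observers outside a set of Hausdorff dimension zero see asymptotically the same local statistics. Moreover, among the observers who see a limit law, all but countably many see the same law. This covers the gap distribution and the free path length in the Lorentz gas. In Theorem \ref{thmPoisson} we prove that the dependence on the observer disappears entirely if and only if the statistics are Poisson. If they are not, then the points of $\cP$ themselves see something different from a typical observer. Finally, Theorem \ref{thmGap} shows that $\cM_m$ is locally finite, with density at most $Cm^{-3}$ times that of $\cP$, where $C$ is absolute. A minimal gap can therefore be seen from only countably many places. The lattice shows that the countable exceptional set and the exponent $3$ are both necessary.

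We do not prove that a limit law exists in this generality. Our statements are almost sure ones, so they do not decide the behaviour of one prescribed tiling.

The main tool is a stationary version of the velocity averaging lemma of Golse, Lions, Perthame and Sentis \cite{GLPS}. It shows that a smoothed statistic at radius $T$, regarded as a function of the observer, has $H^{1/2}$-energy $O(1/T)$ per unit volume. On the other hand, a single exceptional observer requires energy of order $1/T$. The use of $L^2$ estimates for thin tubes is close in spirit to Roth's work on small triangles \cite{Roth,CPZ}. One implication in Theorem \ref{thmPoisson} follows the Slivnyak--Mecke characterisation of the Poisson process \cite{LP}.

Section \ref{secZ2} treats $\Z^2$. In Section \ref{secSets} we define the point sets and the statistics. The averaging estimate and the two theorems on general statistics are proved in Section \ref{secExc}, and Section \ref{secGap} deals with the minimal gap.

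\section{Observers with a minimal gap in $\Z^2$}\label{secZ2}

We begin with the example against which the later bounds should be measured.

\begin{prop}\label{propZ2}
Let $\cP=\Z^2$. There is $c>0$ such that $\#(\cM_m\cap[0,1)^2)\geq cm^{-3}$ for $0<m<3/\pi^2$.
\end{prop}

\begin{proof}
Let $\xi\in\Q^2$ have exact denominator $q$. For $p,p'\in\Z^2$ we have
\[\det(p-\xi,p'-\xi)=\det(p-\xi,p'-p)\in q^{-1}\Z,\]
so two distinct directions at radius $T\geq1$ make an angle of at least $1/(qT^2)$. The vectors $q(p-\xi)$ fill a primitive residue class modulo $q$. The primitive vectors in this class have relative density $\prod_{\ell\nmid q}(1-\ell^{-2})\geq6/\pi^2$, the product being over primes. Hence $\widehat N_T(\xi)\geq(6/\pi-o(1))T^2$, and all normalised gaps are at least $3/(\pi^2q)-o(1)$. Thus $\xi\in\cM_m$ if $q<3/(\pi^2m)$. There are at least $6q^2/\pi^2$ points of exact denominator $q$ in $[0,1)^2$, and we sum over $q$.
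\end{proof}

\section{Stationary point sets and their local statistics}\label{secSets}

Fix $d\geq2$. Vectors are rows, written $x=(x_1,x')\in\R\times\R^{d-1}$, and $H=\{x\mid x_1>0\}$. Balls are open, and $B_T$ has radius $T$ and centre $0$. A ball is \textit{rational} if its centre and radius are. We write $dk$ for the Haar probability measure on $\mathrm{SO}(d)$.

\subsection{Stationary point sets}

\begin{defn}
A \textit{stationary point set} is a random locally finite set $\cP\subset\R^d$ whose law is invariant and ergodic under translations, which has positive intensity $\theta$, and which satisfies $\E[\#(\cP\cap B_1)^2]<\infty$.
\end{defn}

Every ergodic invariant measure on the hull of a Delone set gives an example. No finite local complexity, repetitivity or mixing is assumed.

By the ergodic theorem, $\#(\cP\cap B_T)/\vol(B_T)\to\theta$ almost surely and in $L^2$. The $L^2$ convergence shows that the reduced second factorial moment measure
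\begin{equation}\label{eqnAlpha}
\alpha_2(S)=\E\sum_{p\in\cP\cap[0,1)^d}\#\{q\in\cP\mid q\neq p,\ q-p\in S\}
\end{equation}
satisfies $\alpha_2(B_T)/\vol(B_T)\to\theta^2$. We denote expectation under the Palm distribution by $\E^0$; see \cite{LP}.

\subsection{Local statistics of directions}

For $T>0$ let
\[r_T=T^{-1/(d-1)},\qquad D_T=\mathrm{diag}(T^{-1},r_T^{-1},\ldots,r_T^{-1})\in\mathrm{SL}(d,\R).\]
As in \cite{MS10}, the set $(\cP-\xi)kD_T$ is what the observer $\xi$ sees in the direction $e_1k^{-1}$, after a tube of length $T$ and width $r_T$ has been rescaled to unit size.

A \textit{test function} is a non-negative, bounded, Riemann integrable function of bounded support which vanishes outside $H$. For such $\varphi$ let
\[L_T^\varphi(\xi)=\int\exp\Big(-\sum_{p\in\cP}\varphi((p-\xi)kD_T)\Big)\,dk.\]
Only the direction is averaged here; $\cP$ and $\xi$ are fixed. Choose continuous test functions $\varphi_1,\varphi_2,\ldots$ with compact support in $H$ which are dense among all test functions in the $L^1$ norm, and put
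\[\Delta_T(\xi,\xi')=\sum_{i\geq1}2^{-i}|L_T^{\varphi_i}(\xi)-L_T^{\varphi_i}(\xi')|\leq1.\]
We say that $\xi$ \textit{sees a limit law} if $L_T^{\varphi_i}(\xi)$ converges for every $i$, and we then write $\ell(\xi)\in[0,1]^{\mathbb N}$ for the sequence of limits. The next two lemmas relate these notions to the usual statistics.

\begin{lem}\label{lemMoment}
Let $\alpha$ be a locally finite measure on $\R^d$ with $\alpha(\{0\})=0$ and $\alpha(B_T)/\vol(B_T)\to c$. For every bounded Riemann integrable $\psi$ of bounded support,
\[\iint\psi(vkD_T)\,d\alpha(v)\,dk\to c\int\psi(x)\,dx.\]
\end{lem}

\begin{proof}
By approximation from above and below we may take $\psi$ continuous. Let $g_T(s)=\int\psi(Tse_1kD_T)\,dk$ and let $\omega$ be the area of the unit sphere. For $T\geq1$ the functions $g_T$ vanish outside a fixed bounded interval. Uniformly on compact subsets of $(0,\infty)$ we have
\[T^dg_T(s)\to\frac1{\omega s^{d-1}}\int(\psi(s,x')+\psi(-s,x'))\,dx'.\]
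The image of $T^{-d}\alpha$ under $v\mapsto|v|/T$ converges vaguely to $c\,\omega s^{d-1}ds$. It remains to bound the contribution of $|v|\leq\e T$. Since
\[|g_T(|v|/T)|\leq C\min(1,T^{-1}|v|^{1-d}),\]
the range $|v|\leq1$ contributes $o(1)$ by dominated convergence. A dyadic decomposition shows that the range $1<|v|\leq\e T$ contributes $O(\e)$.
\end{proof}

Almost surely, the lemma applies with $c=\theta$ to the counting measure of $(\cP-\xi)\setminus\{0\}$, for all $\xi$ at once. As $|e^{-a}-e^{-b}|\leq|a-b|$ for $a,b\geq0$, we get
\begin{equation}\label{eqnL1}
\limsup_{T\to\infty}|L_T^\varphi(\xi)-L_T^\psi(\xi)|\leq\theta\|\varphi-\psi\|_1
\end{equation}
for all $\xi$ and all test functions $\varphi,\psi$. The lemma also gives tightness. Thus $\xi$ sees a limit law exactly when $(\cP-\xi)kD_T\cap H$, with $k$ random, converges in distribution as a point process in $H$.

\begin{lem}\label{lemCounts}
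The following holds almost surely. Let $\Omega\subset H$ be bounded and Jordan measurable, and let $\Omega_T$ be Borel sets which agree with $\Omega$ outside an $o(1)$-neighbourhood of $\partial\Omega$. Let $E_T(n;\xi)$ be the measure of the set of $k$ for which $(\cP-\xi)kD_T$ has exactly $n$ non-zero points in $\Omega_T$. If $\Delta_T(\xi,\xi')\to0$ along a sequence $T\to\infty$, then $E_T(n;\xi)-E_T(n;\xi')\to0$ along that sequence, for every $n$.
\end{lem}

\begin{proof}
By Lemma \ref{lemMoment} we may replace $\Omega_T$ by $\Omega$. For $0<z\leq1$ we then have $\sum_nE_T(n;\xi)z^n=L_T^\varphi(\xi)$ with $\varphi=-(\log z)1_\Omega$. By \eqref{eqnL1}, the difference of the two generating functions tends to $0$ on $(0,1]$. These functions are analytic and bounded by $1$ on the unit disc, so the claim follows from Vitali's theorem.
\end{proof}

When $\Omega$ is a cylinder, $E_T(0;\xi)$ describes the free path length from $\xi$ among scatterers of radius $r_T$. When $\Omega$ is a cone, $E_T(n;\xi)$ describes the number of directions in a small random cap. In the plane, suppose that the cap is a fraction $\sigma/(\theta\pi T^2)$ of the circle. Then
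\[E_T(0;\xi)=\int_\sigma^\infty\kappa_TF_T(\kappa_Ts;\xi)\,ds,\qquad\kappa_T=\frac{\widehat N_T(\xi)}{\theta\pi T^2}.\]
The integrand is monotone in $s$. Hence a limit law determines the limiting gap distribution of the directions counted with multiplicity; compare \cite[Corollary 3]{MS15}.

We will also use that small rotations act as shears after rescaling. For $u\in\R^{d-1}$ let $n_u$ be the map $(x_1,x')\mapsto(x_1,x'+x_1u)$, and set
\begin{equation}\label{eqnShear}
k_u=\exp\left(T^{-d/(d-1)}\begin{pmatrix}0&u\\-u^{\mathrm t}&0\end{pmatrix}\right)\in\mathrm{SO}(d),\qquad g_u=D_T^{-1}k_uD_T.
\end{equation}
Then $g_u\to n_u$ as $T\to\infty$, uniformly for bounded $u$.

\section{Estimates for exceptional observers}\label{secExc}

\subsection{An averaging estimate}

Let $G$ be a measurable function on locally finite sets with values in $[0,1]$, and let $0<\eta\leq1$. Define
\begin{equation}\label{eqnA}
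A_T(\xi)=\int\frac1\eta\int_0^\eta G((\cP-\xi)kD_T-se_1)\,ds\,dk,\qquad p_T=\E\int G(\cP kD_T)\,dk.
\end{equation}
The random field $A_T$ is stationary with mean $p_T$. For a ball $B$, let $A_T(B)$ be the average of $A_T$ over $B$. Define a random measure $W_T$ by
\begin{equation}\label{eqnW}
W_T(S)=T\int_S\int_{\R^d}\frac{|A_T(\xi+h)-A_T(\xi)|^2}{|h|^{d+1}}\,dh\,d\xi.
\end{equation}
The following is the velocity averaging lemma of \cite{GLPS}, with the spectral theorem in place of the Fourier transform. It requires no regularity of $G$.

\begin{prop}\label{propAveraging}
There is $C_d$, depending only on $d$, such that
\begin{equation}\label{eqnEnergy}
\E\int_{\R^d}\frac{|A_T(h)-A_T(0)|^2}{|h|^{d+1}}\,dh\leq\frac{C_d\,p_T}{\eta T}.
\end{equation}
In particular, $\E W_T(S)\leq C_d\,p_T\eta^{-1}\vol(S)$.
\end{prop}

\begin{proof}
Let $U_hf(\cP)=f(\cP-h)$ be the unitary representation of $\R^d$ on the $L^2$ space of the law of $\cP$. By the spectral theorem, $U_h=e^{2\pi ih\cdot Y}$ for a tuple $Y$ of commuting self-adjoint operators. Write $\sigma_f$ for the spectral measure of $f$.

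Put $f_k(\cP)=G(\cP kD_T)$ and $v=e_1k^{-1}$. Then $\int\|f_k\|^2dk\leq p_T$ and $G(\cP kD_T-se_1)=U_{sTv}f_k(\cP)$. Therefore
\[A_T(0)=\int b_k(Y)f_k\,dk,\qquad b_k(y)=\frac1\eta\int_0^\eta e^{2\pi isTv\cdot y}\,ds.\]
We have $|b_k(y)|\leq\min(1,(\eta T|v\cdot y|)^{-1})$, and the set of $k$ with $|v\cdot y|\leq t|y|$ has measure $O(t)$ when $y\neq0$. It follows that
\[|y|\int|b_k(y)|^2dk\leq\frac C{\eta T}\qquad\text{for all }y.\]
If $\sigma_f$ has bounded support, the Cauchy--Schwarz inequality now gives
\[|\langle A_T(0),|Y|^{1/2}f\rangle|^2\leq\int\|f_k\|^2dk\cdot\iint|y||b_k(y)|^2\,d\sigma_f(y)\,dk\leq\frac{Cp_T}{\eta T}\|f\|^2.\]
Hence $\int|y|\,d\sigma_{A_T(0)}(y)\leq Cp_T/(\eta T)$. Finally, $\int|e^{2\pi ih\cdot y}-1|^2|h|^{-d-1}dh$ is a finite constant multiple of $|y|$. This proves \eqref{eqnEnergy}, and the last claim follows by stationarity.
\end{proof}

For a fixed ball $B$, \eqref{eqnEnergy} gives $\E|A_T(B)-A_T(0)|^2=O(1/T)$. Thus, for any fixed $\tau>1$, almost surely
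\begin{equation}\label{eqnMeans}
A_{\tau^j}(B)-A_{\tau^j}(0)\to0\quad\text{as }j\to\infty,\text{ for every rational ball }B.
\end{equation}

Next we bound the energy of a deviation from below.

\begin{lem}\label{lemCost}
Suppose that a ball $B$ contains $n$ disjoint balls of radius $\rho r_T$ on which $|A_T-A_T(B)|\geq\delta$. Then
\[W_T(B)\geq c_d\,\delta^2\rho^{d-1}n^{(d-1)/d},\]
where $c_d>0$ depends only on $d$.
\end{lem}

\begin{proof}
Let $q=2d/(d-1)$. On the unit ball, $W^{1/2,2}$ embeds continuously in $L^q$ \cite[Theorem 6.7]{DPV}. The $L^2$ norm of a function of mean zero on this ball is bounded by a constant times its Gagliardo seminorm. Hence, for bounded measurable $A$ with average $A(B)$,
\[\|A-A(B)\|_{L^q(B)}^2\leq C\int_B\int_B\frac{|A(x)-A(y)|^2}{|x-y|^{d+1}}\,dx\,dy.\]
Both sides are homogeneous of degree $d-1$ under dilation, so the same $C$ serves for all balls. For $A=A_T$, the right-hand side is at most $CW_T(B)/T$. The left-hand side is at least a constant times $\delta^2n^{(d-1)/d}(\rho r_T)^{d-1}$, and $r_T^{d-1}=1/T$.
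\end{proof}

\subsection{The size of the exceptional set}

We compare every observer with the one at $0$, which is typical by stationarity.

\begin{lem}\label{lemCover}
For every $\e>0$ there are $\eta>0$, $C>0$ and random measures $V_j$ with $\E V_j(S)\leq C\vol(S)$ for which the following holds. Put $T_j=(1+\eta)^j$ and
\[Z_j=\{\xi\mid\Delta_T(\xi,0)\geq\e\text{ for some }T\in[T_j,T_{j+1}]\}.\]
Almost surely, for every rational ball $B$ and all $j\geq j_0(\cP,B)$, if $B$ contains $n$ disjoint balls of radius $\eta r_{T_j}$ with centres in $Z_j$, then $n^{(d-1)/d}\leq V_j(B)$.
\end{lem}

\begin{proof}
Choose $I$ with $2^{-I}\leq\e/2$. For $\varphi\in\{\varphi_1,\ldots,\varphi_I\}$, let $\varphi^+(x)$ and $\varphi^-(x)$ be the supremum and infimum of $\varphi((x+z)D_\tau)$ over $|z|\leq2\eta$ and $1\leq\tau\leq1+\eta$. Take $\eta$ so small that these functions have compact support in $H$ and $\theta\int(\varphi^+-\varphi^-)<\e/8$. Let $A_T^\pm$ be given by \eqref{eqnA} with $G(X)=\exp(-\sum_{x\in X}\varphi^\pm(x))$.

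Suppose that $T\in[T_j,T_{j+1}]$, $|\xi'-\xi|\leq\eta r_{T_j}$ and $0\leq s\leq\eta$. If $x=(p-\xi')kD_{T_j}-se_1$, then $(p-\xi)kD_T=(x+z)D_{T/T_j}$ with $|z|\leq2\eta$. Consequently
\begin{equation}\label{eqnSandwich}
A^+_{T_j}(\xi')\leq L_T^\varphi(\xi)\leq A^-_{T_j}(\xi').
\end{equation}
By Lemma \ref{lemMoment} and \eqref{eqnMeans}, for all large $j$ we have
\[0\leq A^-_{T_j}(0)-A^+_{T_j}(0)\leq\e/8,\qquad|A^\pm_{T_j}(B)-A^\pm_{T_j}(0)|\leq\e/8.\]

Now let $\xi\in Z_j$. Then $|L_T^\varphi(\xi)-L_T^\varphi(0)|\geq\e/2$ for some $T\in[T_j,T_{j+1}]$ and one of our $I$ functions $\varphi$. If $L_T^\varphi(\xi)$ is the larger number, then \eqref{eqnSandwich}, applied at $\xi$ and at $0$, gives
\[A^-_{T_j}(\xi')\geq A^+_{T_j}(0)+\e/2\geq A^-_{T_j}(B)+\e/4\qquad\text{for }|\xi'-\xi|\leq\eta r_{T_j}.\]
Otherwise we get $A^+_{T_j}(\xi')\leq A^+_{T_j}(B)-\e/4$ in the same way. So one of the $2I$ fields deviates from its average over $B$ by at least $\e/4$ on at least $n/(2I)$ of the $n$ balls. By Lemma \ref{lemCost}, we can take $V_j$ to be a large constant times the sum of the corresponding $2I$ measures $W_{T_j}$. Proposition \ref{propAveraging} bounds its expectation.
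\end{proof}

\begin{thm}\label{thmMain}
Let $\cP\subset\R^d$ be a stationary point set. Almost surely the following hold.
\begin{enumerate}[\rm(i)]
\item We have $\Delta_T(\xi,0)\to0$ for all $\xi$ outside a set of Hausdorff dimension zero.
\item For every $\e>0$ the set
\[\Big\{\xi\ \Big|\ \liminf_{T\to\infty}\frac1{\log T}\int_1^T\Delta_t(\xi,0)\,\frac{dt}t>2\e\Big\}\]
is locally finite. In particular, the lower limit is $0$ for all but countably many $\xi$.
\item All but countably many of the observers who see a limit law see the same one.
\end{enumerate}
Moreover, either the set of observers who see a limit law almost surely has dimension zero, or its complement almost surely has dimension zero. In the second case the common law is non-random.
\end{thm}

\begin{proof}
We apply Lemma \ref{lemCover} for all rational $\e>0$.

(i) Fix $\e$ and an integer $R$. By Markov's inequality and the Borel--Cantelli lemma, $V_j(B_{R+1})\leq j^2$ for all large $j$. A $2\eta r_{T_j}$-separated subset of $Z_j\cap B_R$ then has at most $j^4$ elements. Hence $Z_j\cap B_R$ is covered by $j^4$ balls of radius $2\eta r_{T_j}$. Since $\sum_jj^4r_{T_j}^\beta<\infty$ for every $\beta>0$, the points of $B_R$ which lie in infinitely many $Z_j$ form a set of dimension zero. Take the union over $\e$ and $R$.

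(ii) Let $\xi_1,\ldots,\xi_n$ be distinct points of a rational ball $B$, and enclose them in disjoint rational balls inside $B$. For large $j$, each of these balls whose point $\xi_i$ lies in $Z_j$ has $V_j$-measure at least $1$. Thus
\begin{equation}\label{eqnCount}
\#\{i\mid\xi_i\in Z_j\}\leq V_j(B)\qquad\text{for all large }j.
\end{equation}
Suppose that all the $\xi_i$ belong to the set in (ii). Since $\Delta_t\leq1$, each $\xi_i$ lies in $Z_j$ for at least $\e J$ of the indices $0\leq j<J$, for all large $J$. Hence
\[\e n\leq\liminf_{J\to\infty}\frac1J\sum_{j<J}V_j(B).\]
The right-hand side does not depend on the $\xi_i$, and it has finite expectation by Fatou's lemma.

(iii) Give $[0,1]^{\mathbb N}$ the metric $\sum2^{-i}|a_i-b_i|$. We may assume that uncountably many observers see a limit law. By separability there is then a point $\ell$ such that every neighbourhood of $\ell$ contains $\ell(\xi)$ for uncountably many $\xi$. Fix $\e$. For each sufficiently large integer $R$, the ball $B_R$ contains infinitely many $\xi$ with $\ell(\xi)$ within $\e$ of $\ell$.

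Suppose that $B_R$ contains $n$ observers whose limits are at distance more than $4\e$ from $\ell$. Pair them with $n$ observers of the former kind. For large $T$, each pair $\xi,\xi'$ satisfies $\Delta_T(\xi,\xi')>2\e$, so for large $j$ at least one member of each pair lies in $Z_j$. By \eqref{eqnCount} and Fatou's lemma, $n\leq\liminf_jV_j(B_R)<\infty$. Letting $R\to\infty$ and $\e\to0$, we see that $\ell(\xi)\neq\ell$ for only countably many $\xi$.

Finally, by (i), the set of observers who see a limit law has a complement of dimension zero if it contains $0$, and has dimension zero otherwise. These two alternatives are translation invariant, and so is the almost everywhere value of $\ell(\xi)$. Ergodicity completes the proof.
\end{proof}

For a randomly shifted lattice, the exceptional observers in (iii) do occur \cite{MS10}. We do not know whether the exceptional set in (i) can be uncountable.

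\subsection{Point sets without exceptional observers}

Let $\Pi(\varphi)=\exp(-\theta\int(1-e^{-\varphi}))$ be the Laplace functional of the Poisson process of intensity $\theta$.

\begin{thm}\label{thmPoisson}
For a stationary point set $\cP\subset\R^d$ the following are equivalent. Here $\varphi$ runs over the continuous test functions with compact support in $H$, and $B$ runs over all balls.
\begin{enumerate}[\rm(i)]
\item $\E L_T^\varphi(0)\to\Pi(\varphi)$ for all $\varphi$.
\item $\sup_{\xi\in B}|L_T^\varphi(\xi)-\Pi(\varphi)|\to0$ in probability, for all $\varphi$ and $B$.
\item $\sup_{\xi\in B}\Delta_T(\xi,0)\to0$ in probability, for all $B$.
\item $\sum_{p\in\cP\cap B}\Delta_T(p,0)\to0$ in probability, for all $B$.
\end{enumerate}
\end{thm}

\begin{proof}
The implications (ii)$\Rightarrow$(iii)$\Rightarrow$(iv) are immediate.

\textit{(i)$\Rightarrow$(ii).} Fix $\varphi$, $B$ and $\e>0$. We bound the probability that $L_T^\varphi(\xi)\geq\Pi(\varphi)+\e$ for some $\xi\in B$. The opposite deviation is treated in the same way, with a supremum in place of the infimum below.

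Let $\psi(x)=\inf_{|z|\leq\gamma}\varphi(x+z)$, where $0<\gamma<1$ is so small that $\Pi(\psi)\leq\Pi(\varphi)+\e/4$. Since $\psi$ has compact support in $H$, for every integer $M$ there are $u_1,\ldots,u_M$ of size $O(M)$ such that the functions $x\mapsto\psi(xn_{u_i})$ have disjoint supports. Put
\[S(X)=\frac1M\sum_{i=1}^M\exp\Big(-\sum_{x\in X}\psi(xn_{u_i})\Big),\]
and let $G$ be the indicator function of $\{S\geq\Pi(\varphi)+\e/2\}$. For a Poisson process, the terms of $S$ are independent with mean $\Pi(\psi)$. By (i), their joint law for $X=\cP kD_T$, with $\cP$ and $k$ both random, converges to the Poisson one. Hoeffding's inequality therefore gives
\begin{equation}\label{eqnRare}
\limsup_{T\to\infty}p_T\leq e^{-M\e^2/8}.
\end{equation}

Form $A_T$ from this $G$ with $\eta=c\gamma/M$, where $c>0$ is small and independent of $M$. By \eqref{eqnShear}, for large $T$ we have $\varphi((x+z)g_{u_i})\geq\psi(xn_{u_i})$ for all $x$, all $|z|\leq2\eta$ and all $i$. The substitution $k\mapsto kk_{u_i}$ leaves $L_T^\varphi(\xi)$ unchanged. Hence
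\[L_T^\varphi(\xi)\leq\int S((\cP-\xi')kD_T-se_1)\,dk\qquad\text{for }|\xi'-\xi|\leq\eta r_T,\ 0\leq s\leq\eta.\]
Now $S\leq\Pi(\varphi)+\e/2+G$. So if $L_T^\varphi(\xi)\geq\Pi(\varphi)+\e$, then $A_T\geq\e/2$ on the ball of radius $\eta r_T$ about $\xi$.

Let $B'$ be the $1$-neighbourhood of $B$. If such a $\xi$ exists in $B$, then either $A_T(B')\geq\e/4$, or Lemma \ref{lemCost} gives $W_T(B')\geq c_d(\e/4)^2\eta^{d-1}$. By Markov's inequality and Proposition \ref{propAveraging}, this has probability $O(p_T\eta^{-d})$, with a constant independent of $M$ and $T$. By \eqref{eqnRare}, the upper limit as $T\to\infty$ is $O(M^de^{-M\e^2/8})$. Let $M\to\infty$.

\textit{(iv)$\Rightarrow$(i).} By the definition of the Palm distribution, (iv) and dominated convergence,
\[\theta\,\vol(B)\,\E^0L_T^{\varphi_i}(0)=\E\sum_{p\in\cP\cap B}L_T^{\varphi_i}(p)=\E[\#(\cP\cap B)L_T^{\varphi_i}(0)]+o(1).\]
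Taking $B$ large and using the ergodic theorem, we obtain
\begin{equation}\label{eqnPalm}
\E^0L_T^\psi(0)-\E L_T^\psi(0)\to0
\end{equation}
for $\psi=\varphi_i$. This extends to all test functions $\psi$ as in \eqref{eqnL1}; for the Palm term, use Lemma \ref{lemMoment} with $\alpha=\alpha_2/\theta$.

Let $X_T=\cP kD_T$, with $\cP$ and $k$ both random. This is a stationary point process of intensity $\theta$, and its points almost surely have distinct first coordinates. Fix $\varphi$ and let
\[Q(t)=\exp\Big(-\sum_{x\in X_T,\ x_1>t}\varphi(x)\Big),\qquad q_T(t)=\E Q(t).\]
Telescoping gives $1-Q(t)=\sum_{x\in X_T,\,x_1>t}(1-e^{-\varphi(x)})Q(x_1)$. With $\psi_x(y)=\varphi(x+y)1_H(y)$, Campbell's formula yields
\[1-q_T(t)=\theta\int_{x_1>t}(1-e^{-\varphi(x)})\,\E^0L_T^{\psi_x}(0)\,dx.\]
By stationarity, $\E L_T^{\psi_x}(0)=q_T(x_1)$. Thus \eqref{eqnPalm} and dominated convergence give, uniformly in $t$,
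\[1-q_T(t)=\theta\int_{x_1>t}(1-e^{-\varphi(x)})\,q_T(x_1)\,dx+o(1).\]
Without the error term, this equation has the solution $\exp(-\theta\int_{x_1>t}(1-e^{-\varphi}))$. By Gr\"onwall's inequality $q_T$ converges to this solution, and $t=0$ gives (i).
\end{proof}

\section{The density of observers with a minimal gap}\label{secGap}

We return to $d=2$, so that $r_T=1/T$, and to the sets $\cM_m$ of \eqref{eqnM}. The factor $p_T$ in Proposition \ref{propAveraging} is what gives the sharp exponent below.

\begin{thm}\label{thmGap}
There is an absolute constant $C$ with the following property. Let $\cP\subset\R^2$ be a stationary point set of intensity $\theta$, and let $0<m\leq1$. Almost surely, $\cM_m$ is locally finite and
\[\lim_{R\to\infty}\frac{\#(\cM_m\cap B_R)}{\vol(B_R)}\leq\frac{C\theta}{m^3}.\]
In particular, almost surely only countably many observers see a positive limiting minimal gap.
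\end{thm}

\begin{proof}
After a dilation we may assume $\theta=1$. All constants $c_i$, $C_i$ below are positive and absolute. Let $a=m/50$ and
\[Q_1=[0.1,0.4]\times[a,3a],\qquad Q_2=[0.5,0.8]\times[-3a,-a].\]
Let $G(X)$ indicate that $X$ meets both $Q_1$ and $Q_2$, and form $A_T$, $p_T$ and $W_T$ with $\eta=0.1$.

\textit{Step 1: $A_T$ is small near $\cM_m$.} Let $\xi\in\cM_m$, $|\xi'-\xi|\leq a/(2T)$ and $0\leq s\leq0.1$. Suppose that $G((\cP-\xi')kD_T-se_1)=1$. Then $(\cP-\xi)kD_T$ has two points with first coordinates in $[0.09,0.91]$ and with second coordinates of opposite signs and modulus at most $3.5a$. For large $T$, the direction $e_1k^{-1}$ therefore lies in an arc of length at most $80a/T^2$ between consecutive directions seen from $\xi$. Since $\widehat N_T(\xi)\leq(\pi+o(1))T^2$, the corresponding normalised gap is at most $40a+o(1)<m$. It follows that
\begin{equation}\label{eqnSmall}
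\sup_{|\xi'-\xi|\leq a/(2T)}A_T(\xi')\leq\frac{80a}{2\pi T^2}\,\widehat N_T(\xi)(1-F_T(m;\xi))\to0.
\end{equation}

\textit{Step 2: second moments.} Let $\cP$ and $k$ both be random, and let $Q,Q'$ be rectangles. The expected number of ordered pairs of distinct points of $\cP kD_T$ in $Q\times Q'$ is $\iint\psi(vkD_T)\,d\alpha_2(v)\,dk$, where $\psi(y)=\vol(Q\cap(Q'-y))$. By Lemma \ref{lemMoment} this tends to $\vol(Q)\vol(Q')$. Hence $p_T\leq a^2$ for large $T$, and Proposition \ref{propAveraging} gives
\begin{equation}\label{eqnBudget}
\E W_T(B_R)\leq C_1a^2R^2.
\end{equation}

Let $R_1=[0.2,0.3]\times[0,100]$ and $R_2=[0.6,0.7]\times[0,100]$. The number of points of $\cP kD_T$ in $R_i$ has mean $10$ and second moment $110+o(1)$, so it is positive with probability at least $10/11-o(1)$. Let $G'(X)$ indicate that $X$ meets both $R_1$ and $R_2$, and form $A'_T$ from $G'$ with $\eta=0.1$. For large $T$ we have $\E A'_T(B_1)\geq0.8$. Since $A_T'\leq1$, the event $A'_T(B_1)\geq1/2$ has probability at least $0.6$.

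\textit{Step 3: the average of $A_T$ is not small.} Suppose that $X$ contains $x\in R_1$ and $y\in R_2$. The pairs $(u,t)$ with
\[x_2+ux_1+t\in[1.5a,2.5a],\qquad y_2+uy_1+t\in[-2.5a,-1.5a]\]
form a parallelogram of area at least $2a^2$ inside $[-400,400]^2$. By \eqref{eqnShear}, all these pairs satisfy $G(Xg_u+te_2)=1$ once $T$ is large, independently of $X$. Thus, for all $X$,
\begin{equation}\label{eqnParallelogram}
\frac1{800^2}\iint_{[-400,400]^2}G(Xg_u+te_2)\,du\,dt\geq c_1a^2G'(X).
\end{equation}

For fixed $s,u,t$, define $(\tilde\xi,\tilde k)$ as a function of $(\xi,k)$ by requiring that
\[(p-\tilde\xi)\tilde k=((p-\xi)k-sTe_1)k_u+sTe_1+T^{-1}te_2\qquad\text{for all }p\in\R^2.\]
Here $\tilde k=kk_u$, and $\tilde\xi-\xi$ is independent of $\xi$ and has size $O(1/T)$. In particular the map preserves $d\xi\,dk$. If $X=(\cP-\xi)kD_T-se_1$, then
\[(\cP-\tilde\xi)\tilde kD_T-se_1=Xg_u+te_2.\]
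Averaging \eqref{eqnParallelogram} over $\xi\in B_1$, $k$ and $s$ therefore gives
\begin{equation}\label{eqnLarge}
A_T(B_1)\geq c_1a^2A'_T(B_1)-O(1/T).
\end{equation}

\textit{Step 4: counting.} Fix $R$ and let $T$ run through the powers of $2$. By Step 2 and Markov's inequality, for large $T$ the event
\begin{equation}\label{eqnGood}
A'_T(B_1)\geq1/2,\qquad W_T(B_R)\leq10C_1a^2R^2
\end{equation}
has probability at least $1/2$. So with probability at least $1/2$ it occurs for infinitely many $T$. Assume that this is the case.

Take distinct $\xi_1,\ldots,\xi_n\in\cM_m\cap B_R$ and enclose them in disjoint rational balls $B^{(1)},\ldots,B^{(n)}\subset B_R$. Let $T$ be large and satisfy \eqref{eqnGood}. By \eqref{eqnMeans} and \eqref{eqnLarge}, we have $A_T(B^{(i)})\geq c_1a^2/3$. By \eqref{eqnSmall}, we then have $|A_T-A_T(B^{(i)})|\geq c_1a^2/4$ on the ball of radius $a/(2T)$ about $\xi_i$. Lemma \ref{lemCost} gives $W_T(B^{(i)})\geq c_2a^5$ for each $i$. Summing and using \eqref{eqnGood}, we find that $n\leq C_2a^{-3}R^2$. Hence, for every $R$,
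\begin{equation}\label{eqnHalf}
\#(\cM_m\cap B_R)\leq C_2a^{-3}R^2\qquad\text{with probability at least }1/2.
\end{equation}

The condition $\xi\in\cM_m$ is Borel in $(\cP,\xi)$, so $N=\#(\cM_m\cap[0,1)^2)$ is measurable with respect to the completed law of $\cP$. The set $\cM_m$ is equivariant under translations. By the ergodic theorem, $\#(\cM_m\cap B_R)/\vol(B_R)$ converges almost surely to $\E N\in[0,\infty]$. Now \eqref{eqnHalf} shows that $\E N\leq C_2a^{-3}/\pi$. This gives both local finiteness and the stated bound. The last assertion follows by taking $m=1,\frac12,\frac13,\ldots$.
\end{proof}

A uniformly random translate of $\Z^2$ is a stationary point set. Proposition \ref{propZ2} therefore shows that, as $m\to0$, Theorem \ref{thmGap} is sharp up to the value of $C$.

\end{document}
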